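# All geometric phase groups of a multipod atom, and detection of their noncommutativity with unit contrast

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the group of geometric phase factors of the $N$ dark states of a multipod atom for every analytic choice of laser controls. With three or more independent controls, contractible loops generate $U(N)$, $SU(N)$ or $SO(N)$, and an explicit criterion decides which. With two controls the only further groups are $Sp(N/2)$ and three subgroups of $U(p)\times U(q)$, the latter arising exactly on superminimal surfaces. Every type occurs. Consequently, with at least two controls, the best population difference between the two orderings of two loops is either zero or exactly 100%, and we identify all schemes for which it is zero. For the tripod we find the shortest pair of loops that gives 100%, and a pulse sequence that gives it exactly in finite time.

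PACS numbers: 03.65.Vf, 42.50.Gy

---

A nondegenerate quantum state carried slowly around a loop acquires a geometric phase, and a degenerate level acquires a unitary matrix [1]. Degeneracy alone does not make these matrices noncommutative [2]. Neither does a nonzero commutator between components of the gauge potential, since that depends on the gauge [3]. What matters is the group formed by the matrices, called the holonomy group. The standard atomic source of such matrices is the tripod, in which three lasers couple three ground states to one excited state [4], together with its multipod extension [5].

Zhang *et al.* [6] proposed to detect noncommutativity in a trapped-ion tripod by running two loops in both orders. For one family of pulses they found numerically a population difference of 43%. Order effects have since been observed with cold atoms and with light [7], and in braiding experiments the two orders even lead to different output modes [8]. Wilson-loop versions of the test [9] and bounds on the cost of a single phase factor [10, 11] are also available. Less is known about the group itself. It is $U(N)$ when all $2N$ relative amplitudes and phases can be varied [12], while for restricted controls it is computed case by case from derivatives of the curvature [13]. The closest results in geometry are the twistor theory of superminimal surfaces [14], their characterization by holonomy in four dimensions [15], and the calculation of the ambient holonomy along parallel submanifolds [16]. To our knowledge, the groups that an arbitrary multipod scheme can produce have not been listed.

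In this paper we give that list, the analogue for dark states of Berger's list of Riemannian holonomy groups [17]. It is short because the field strength of a multipod has rank at most two. The list settles the test of Ref. [6] for every analytic scheme with at least two controls: outside an explicit set of exceptions, where no loops give a signal, the population difference can be made exactly 100%. For the tripod we prove that such loops have total length at least $(1+\sqrt3/2)\pi$ and attain this bound. We also remove the nonadiabatic error at finite time. All results are derived analytically.

We first set up the framework. The ground states $|1\rangle,\dots,|N+1\rangle$ are coupled resonantly to the excited state $|0\rangle$:

$$H=-\hbar\sum_j\Omega_j|0\rangle\langle j|+\mathrm{H.c.}=-\hbar\Omega\,\big(|0\rangle\langle\psi|+|\psi\rangle\langle0|\big).\tag{1}$$

Here $\Omega^2=\sum_j|\Omega_j|^2>0$, and $|\psi\rangle=\sum_j\Omega_j^*|j\rangle/\Omega$ is the bright state. The dark space $E$ is the $N$-dimensional complement of $\psi$ among the ground states, with projector $Q=1-|\psi\rangle\langle\psi|$. The tripod is the case $N=2$.

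A *family* is a real-analytic map $\chi\mapsto[\psi(\chi)]\in\mathbb{CP}^N$ from a connected parameter manifold $M$. Loops in $M$ need only be piecewise smooth. The maximal rank $r$ of the map is the number of independent controls. A constant vector orthogonal to every $\psi(\chi)$ never evolves, so we discard such vectors, lower $N$ accordingly, and call the family *full*. It is *real* if, in some fixed orthonormal basis, every $\psi(\chi)$ is real up to an overall phase.

Adiabatic evolution is parallel transport for $\nabla=Q\,d$. In a basis $\eta_a$ of dark states this connection is the usual potential $A_{ab}=\langle\eta_a|d\eta_b\rangle$. Put $\beta=Q\,d\psi=\beta_\mu d\chi^\mu$. Any field $s$ of dark states satisfies

$$ds=\nabla s-\psi\,\langle\beta|s\rangle .\tag{2}$$

Applying $Q\,d$ gives the field strength

$$F_{\mu\nu}=|\beta_\mu\rangle\langle\beta_\nu|-|\beta_\nu\rangle\langle\beta_\mu| .\tag{3}$$

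Its trace is minus the curvature $d\langle\psi|d\psi\rangle$ of the bright state. For $r\le1$ the field strength vanishes, so we assume $r\ge2$.

Let $G$ be the connected group of phase factors of contractible loops, and let $\mathfrak h$ be its Lie algebra. We use two standard facts [18]. First, $\mathfrak h$ is spanned by the operators (3), transported to the base point. Second, for an analytic connection, $G$ is unchanged when $M$ is replaced by any connected open subset. Fullness and reality are likewise decided on any open subset, by analyticity.

We may therefore compute $G$ on a small $r$-dimensional ball embedded in $\mathbb{CP}^N$, and shrink the ball when needed. On it the $\beta_\mu$ are linearly independent over the reals. Subspaces and operators invariant under $\mathfrak h$ extend to parallel ones over the ball.

Two kinds of surfaces ($r=2$) will be exceptional. Let $f(z)$ be a holomorphic curve spanning $\mathbb C^{N+1}$, and let $p+q=N$ with $p,q\ge1$. Define a unit vector $\psi$ by

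$$\psi\in\mathrm{span}\{f,f',\dots,f^{(p)}\},\qquad\psi\perp f,f',\dots,f^{(p-1)} .\tag{4}$$

A two-control family is *superminimal* if an open piece of its image has this form [14]. For such a family we put

$$\kappa=\|Q\,\partial_z\psi\|^2/\|Q\,\partial_{\bar z}\psi\|^2 .$$

A family is *quaternionic* if $E$ locally carries a parallel antiunitary map $J$ with $J^2=-1$. We show below that this forces $r=2$, and we give the equations of these surfaces.

Our main result is the following. *For a full family with $r\ge2$, the group $G$ is given by Table I, up to a choice of dark basis. In particular, for $r\ge3$ it is $U(N)$ if $\mathrm{tr}F\not\equiv0$, it is $SO(N)$ if the family is real, and it is $SU(N)$ otherwise. Every row occurs for all the stated values of $N$ or $(p,q)$.*

**Table I.** Rows 1–4 cover the families that are not superminimal, and rows 5–7 those that are. Rows 3 and 5–7 require $r=2$. $Sp(m)$ is the compact symplectic group of $2m\times2m$ matrices.

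| Row | Family | Group $G$ |
|---|---|---|
| 1 | $\mathrm{tr}F\not\equiv0$ | $U(N)$, $N\ge1$ |
| 2 | real | $SO(N)$, $N\ge3$ |
| 3 | quaternionic, with $N\ge4$ | $Sp(N/2)$, $N$ even |
| 4 | none of the above | $SU(N)$, $N\ge2$ |
| 5 | $\kappa$ not constant | $U(p)\times U(q)$ |
| 6 | $\kappa$ constant, not real | generated by the $(X,Y)\in\mathfrak u(p)\oplus\mathfrak u(q)$ with $\mathrm{tr}\,Y=-\kappa\,\mathrm{tr}X$; $p\neq q$ always occurs |
| 7 | real | $\{\mathrm{diag}(V,\bar V):V\in U(p)\}$, $p=q$ |

The derivation begins with an algebraic fact. Let $P_1,P_2$ project onto orthonormal vectors $e_1,e_2$.

*(A) If a Lie algebra $\mathfrak k\subset\mathfrak u(n)$ acts irreducibly and contains $i(aP_1-bP_2)$, where $a>0$, $b\ge0$ and $a\ne b$, then $\mathfrak k=\mathfrak u(n)$.*

The complexification $\mathfrak g$ of $\mathfrak k$ is closed under adjoints. It splits into eigenspaces $\mathfrak g_c$ of the commutator with $aP_1-bP_2$.

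Suppose first that $b=0$. Then $\mathfrak g_{-a}=\{|w\rangle\langle e_1|:w\in W\}$ for a subspace $W\perp e_1$, and $\mathfrak g_a=\mathfrak g_{-a}^\dagger$. The space $\mathfrak g_0$ preserves $\mathbb Ce_1$. It also preserves $W$, because $[\mathfrak g_0,\mathfrak g_{-a}]\subset\mathfrak g_{-a}$. Hence $\mathbb Ce_1\oplus W$ is invariant, and irreducibility gives $W=e_1^\perp$. The commutators of $\mathfrak g_a$ with $\mathfrak g_{-a}$ then supply all remaining matrices.

If $b>0$, the possible eigenvalues $0,\pm a,\pm b,\pm(a+b)$ are distinct. If $|e_1\rangle\langle e_2|\in\mathfrak g$, then $P_1-P_2\in\mathfrak g$, so $P_1\in\mathfrak g$ and the previous case applies. Otherwise $\mathfrak g_{\pm(a+b)}=0$, and

$$\mathfrak g_a=\{|e_1\rangle\langle w|:w\in W_1\},\qquad\mathfrak g_b=\{|w\rangle\langle e_2|:w\in W_2\},$$

with $W_1,W_2\perp e_1,e_2$. The relation $[\mathfrak g_a,\mathfrak g_b]=0$ gives $W_1\perp W_2$. Then $\mathbb Ce_1\oplus W_1$ is preserved by $\mathfrak g_0$ and $\mathfrak g_{\pm a}$ and is annihilated by $\mathfrak g_{\pm b}$. It does not contain $e_2$, which contradicts irreducibility. This proves (A).

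The second ingredient concerns antiunitary symmetries.

*(B) Let $\mathfrak h$ commute with an antiunitary $K$ satisfying $K^2=\epsilon=\pm1$. Then $\mathrm{tr}F\equiv0$. If $\epsilon=1$, the family is real. If $\epsilon=-1$, then $r=2$.*

The trace of an element of $\mathfrak h$ is imaginary, and commuting with $K$ makes it real, so it vanishes. We can therefore choose the phase of $\psi$ so that $\langle\psi|d\psi\rangle=0$. Then

$$\beta=d\psi,\qquad\nabla_\mu\beta_\nu=\nabla_\nu\beta_\mu .\tag{5}$$

By Eq. (3), all inner products in the real span $T$ of the $\beta_\mu$ are real. For orthonormal $x,y\in T$, the field strength $|x\rangle\langle y|-|y\rangle\langle x|$ has eigenvectors $x\pm iy$ with eigenvalues $\pm i$. The parallel extension of $K$ commutes with it and so exchanges these eigenlines:

$$K(x+iy)=e^{i\alpha}(x-iy),\qquad K(x-iy)=\epsilon\,e^{i\alpha}(x+iy).\tag{6}$$

For $\epsilon=-1$ this gives $Kx=-ie^{i\alpha}y$. If $r\ge3$, two mutually orthogonal choices of $y$ would both be proportional to $Kx$, which is impossible.

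For $\epsilon=1$ it gives $Kx=e^{i\alpha}x$ and $Ky=e^{i\alpha}y$. Any two vectors of $T$ lie in a common plane, so $K\beta_\mu=e^{i\alpha(\chi)}\beta_\mu$ with one phase for all $\mu$. Differentiating and using Eq. (5) gives $(\partial_\mu\alpha)\beta_\nu=(\partial_\nu\alpha)\beta_\mu$. Thus $\alpha$ is constant, and we absorb it into $K$. Extend $K$ by $K\psi=\psi$. Equations (2) and (5) show that the extension commutes with $d$. It is therefore a constant complex conjugation of $\mathbb C^{N+1}$ that fixes every $\psi$, and (B) follows. Conversely, a real family plainly has $\mathfrak h\subset\mathfrak{so}(N)$.

Equation (6) also describes the quaternionic surfaces. In a conformal coordinate they have $\beta=u\,d\bar z+e^{i\alpha}Ju\,dz$, with a nonvanishing field $u$ and a real function $\alpha$, and they satisfy

$$F=\beta\wedge\beta^\dagger,\qquad\nabla_zu=\nabla_{\bar z}(e^{i\alpha}Ju).\tag{7}$$

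These are the integrability conditions of Eq. (2) together with $d\psi=\beta$. Hence every solution of Eq. (7) with an $Sp(N/2)$ connection gives such a surface.

We now treat the case in which $\mathfrak h$ acts irreducibly. The Hermitian form $iF_{\mu\nu}$ vanishes on the vectors orthogonal to $\beta_\mu$, so it has at most one positive and one negative eigenvalue. If its trace is nonzero somewhere, (A) gives $\mathfrak h=\mathfrak u(N)$.

Otherwise $\mathfrak h\subset\mathfrak{su}(N)$. By Schur's lemma $\mathfrak h$ has no center, so it is semisimple. Its complexification contains $\mathrm{diag}(1,0,\dots,0,-1)$. A theorem of Kostant states that an irreducible semisimple subalgebra of $\mathfrak{gl}(N,\mathbb C)$ containing this matrix is the special linear, orthogonal or symplectic algebra (Ref. [19], Theorem 1.2). Thus $\mathfrak h$ is $\mathfrak{su}(N)$, $\mathfrak{so}(N)$ with $N\ge3$, or $\mathfrak{sp}(N/2)$, where $\mathfrak{sp}(1)=\mathfrak{su}(2)$. The last two types commute with an antiunitary of square $+1$ and $-1$ respectively, and by Schur's lemma neither commutes with one of the opposite square. For $N\geq3$ the algebra $\mathfrak{su}(N)$ commutes with none. Together with (B), this gives rows 1–4 for irreducible $\mathfrak h$.

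We next show that $\mathfrak h$ is reducible exactly for superminimal families. If Eq. (4) holds, the span of $f,\dots,f^{(p-1)}$ is dark, and its derivatives leave it only in the direction of $\psi$. It is thus a proper parallel subspace.

Conversely, let $E=E_1\oplus E_2$ be a parallel orthogonal splitting with dimensions $p,q\ge1$, and write $\beta=\beta^{(1)}+\beta^{(2)}$. Neither part vanishes identically. Otherwise Eq. (2) would make the corresponding summand constant, contrary to fullness. Since $F$ is block diagonal, $\beta^{(1)}\wedge\beta^{(2)\dagger}=0$. Where both parts are nonzero, all components of $\beta^{(2)}$ are therefore multiples of one complex one-form $\omega$, and all components of $\beta^{(1)}$ are multiples of $\bar\omega$. This forces $r=2$ and $\omega\wedge\bar\omega\ne0$. In an isothermal coordinate $z=\chi^1+i\chi^2$ with $\omega\propto dz$,

$$\beta=u\,d\bar z+v\,dz,\qquad F_{12}=2i\big(|u\rangle\langle u|-|v\rangle\langle v|\big),\tag{8}$$

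where $u\in E_1$ and $v\in E_2$. Both summands are irreducible. Indeed, a further parallel splitting would divide $u$ or $v$ into two nonzero parts and produce an off-diagonal block in $F$.

By Eqs. (2) and (8), the bundles $V_p=E_1$ and $V_{p+1}=E_1\oplus\mathbb C\psi$ are closed under $\partial_{\bar z}$, so they are holomorphic. Moreover $\partial_zV_p\subset V_{p+1}$. Suppose that holomorphic bundles $V_k\subset V_{k+1}$ of ranks $k$ and $k+1$ have been constructed, with $V_k\subset E_1$ and $\partial_zV_k\subset V_{k+1}$. The holomorphic bundle map

$$V_k\to V_{k+1}/V_k,\qquad s\mapsto\partial_zs,$$

is not zero, since fullness forbids a constant $V_k$. After shrinking the domain, its kernel $V_{k-1}$ is holomorphic of rank $k-1$ and satisfies $\partial_zV_{k-1}\subset V_k$. We arrive at $V_1=\mathbb Cf$ with $f$ holomorphic, and $V_{k+1}=V_k+\partial_zV_k$ for $1\le k\le p$. This is Eq. (4), and $f$ spans $\mathbb C^{N+1}$ because $\psi$ does.

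It remains to find $\mathfrak h$ on these surfaces. By (A) and Eq. (8), it projects onto all of $\mathfrak u(p)$ and onto all of $\mathfrak u(q)$. Hence $[\mathfrak h,\mathfrak h]$ projects onto $\mathfrak{su}(p)$ and $\mathfrak{su}(q)$, each of which is simple or zero. Goursat's lemma leaves two possibilities.

In the first, $\mathfrak h\supset\mathfrak{su}(p)\oplus\mathfrak{su}(q)$. Then $\mathfrak h$ is fixed by the span of its pairs of block traces. Traces are unchanged by transport, so this is the span of the pairs $i(\|u\|^2,-\|v\|^2)$. It is a plane when $\kappa=\|v\|^2/\|u\|^2$ varies, and the line $\mathrm{tr}\,Y=-\kappa\,\mathrm{tr}X$ when $\kappa$ is constant.

In the second, $p=q\ge2$, and the traceless parts of the two blocks are linked by an automorphism of $\mathfrak{su}(p)$. In suitable bases this is $Y_0=X_0$ or $Y_0=\bar X_0$. For $p=2$ the two choices are equivalent. For $p\ge3$ the opposite signs in Eq. (8) exclude the former. Comparing eigenvalues in Eq. (8) then gives $\|u\|=\|v\|$ everywhere, so that $\mathfrak h=\{(X,\bar X):X\in\mathfrak u(p)\}$. This algebra commutes with $(s_1,s_2)\mapsto(\bar s_2,\bar s_1)$, and the family is real by (B).

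Finally, suppose a superminimal family is real. Its conjugation cannot preserve $E_1$ or $E_2$, because $\mathfrak h$ induces multiplication by $i$ on each. It would preserve $E_1$ if $p\ge2$ and $\mathfrak h$ contained $\mathfrak{su}(p)$ acting on $E_1$ alone, and similarly for $E_2$. So either the second possibility holds, or $p=q=1$, where tracelessness gives the same form $(X,\bar X)$. This establishes rows 5–7.

We now realize each row. The family $\psi\propto(1,z,\dots,z^N)$ has a field strength of rank one. It therefore cannot have the form (8), and two controls already generate $U(N)$. All real $\psi$ give $SO(N)$ for $N\ge3$. Equal amplitudes with free phases give $r=N$ and $\mathrm{tr}F=0$. For $N\ge3$ their projectors span a space of dimension $N(N+1)+1$, which exceeds the dimension $(N+1)(N+2)/2$ of the real symmetric matrices. This family is thus not real and gives $SU(N)$.

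For the symplectic row let $N$ be even, put $\zeta=e^{2\pi i/(N+1)}$, and define the orthonormal states

$$\psi_k=\frac1{\sqrt{N+1}}\sum_j\zeta^{jk}\exp(\zeta^jz-\bar\zeta^j\bar z)\,|j\rangle,\qquad k=0,\dots,N.\tag{9}$$

Take $\psi=\psi_0$. This is the configuration of Ref. [5], with equally intense plane waves whose wave vectors form a regular polygon. The dark states $\psi_1,\dots,\psi_N$ obey $\nabla_z\psi_k=\psi_{k+1}$ and $\nabla_{\bar z}\psi_k=-\psi_{k-1}$, where terms with an index outside $1,\dots,N$ are dropped. The antiunitary map $J\psi_k=(-1)^k\psi_{N+1-k}$ satisfies $J\nabla_z=\nabla_{\bar z}J$, so it is parallel, and $J^2=-1$.

The vector $\psi_1$ is an eigenvector of $F_{12}$ with a simple eigenvalue. It therefore lies in one summand of any parallel splitting, and its covariant derivatives span $E$. So $\mathfrak h$ is irreducible and $G=Sp(N/2)$. Five such beams generate $Sp(2)$ rather than $SU(4)$, and three generate $SU(2)$. Symplectic algebras arise in a similar way in the dynamical control of symmetric ladders [20].

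For rows 6 and 7 take $f_k=\binom Nk^{1/2}z^k$, $k=0,\dots,N$, which gives the Veronese sequence [21]. Then $\psi$ is a state of spin $N/2$ with projection $\pm(p-q)/2$ along a variable axis. The ladder matrix elements give

$$\kappa=\frac{(p+1)q}{p(q+1)} .$$

For $p\ne q$ we have $\kappa\ne1$, so the family is not real. For $p=q$ the state is invariant under time reversal, so the family is real. For row 5 take $f=(1,z,\dots,z^p,z^{p+2},\dots,z^{N+1})$. Here $f^{(p+1)}(0)=0$, so $\kappa$ vanishes at $z=0$ but not identically. This completes the classification. We do not determine which other constants $\kappa$ can occur in row 6.

We turn to the detection of noncommutativity. As in Ref. [6], two loops $C_1,C_2$ with a common base point produce factors $U_1,U_2$. One prepares a dark state $\xi$ and measures

$$P_d=|\langle\xi|U_1U_2|\xi\rangle|^2-|\langle\xi|U_2U_1|\xi\rangle|^2 .\tag{10}$$

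Table I shows that $G$ is Abelian only when $N=1$, or when $N=2$ and the family is superminimal. In the latter case the dark space splits into two distinguished lines. We obtain a zero–one law.

*For a full family with $r\ge2$, either all phase factors commute, or $P_d=1$ for some loops and some input. They all commute exactly when $N=1$, or when $N=2$, the family is superminimal, and no loop exchanges its two dark lines.*

To prove this, it suffices to find phase factors $R$ and $g$ with $R\xi\propto\xi$ and $\langle\xi|gRg^{-1}|\xi\rangle=0$. The choice $U_1=Rg^{-1}$, $U_2=g$ then gives $P_d=1$. Each non-Abelian group in Table I contains an $SU(2)$ acting in the standard way on a two-dimensional subspace, or an $SO(3)$ acting on a three-dimensional one. For $SU(2)$, let $R$ rotate the Bloch sphere by $\pi$ about $\xi$, and let $g$ rotate it by $\pi/2$ about a perpendicular axis. For $SO(3)$, take $\xi$ real, let $R$ rotate by $\pi$ about $\xi$, and let $g$ rotate by $\pi/4$ about a perpendicular axis.

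In the superminimal tripod, every phase factor normalizes $\mathfrak h$ and hence preserves or exchanges the two lines. If all factors preserve them, all factors commute. Otherwise, place the lines at the poles of the Bloch sphere. By Eq. (8), $G$ supplies all rotations about the polar axis. Its products with an exchange supply all rotations by $\pi$ about equatorial axes. The previous construction then works for an equatorial $\xi$, which proves the law.

For the tripod this answers completely the question of when the gauge structure becomes Abelian. Any three independent controls give $G\supset SU(2)$, and the family of Ref. [6] has $G=U(2)$. Whenever $G\supset SU(2)$, the value $P_d=1$ is reachable for every input, with loops confined to an arbitrarily small neighborhood of the base point.

On the other hand, varying amplitudes and phases together is not sufficient. Equation (4) with $f=(1,z,z^2)$ gives

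$$\psi\propto\big(-\bar z(1+2|z|^2),\;1-|z|^4,\;z(2+|z|^2)\big).\tag{11}$$

All three amplitudes and the relative phases vary, yet $P_d=0$ for every pair of loops in the $z$ plane.

We now give explicit loops, with base point $\psi=|3\rangle$ and with the input and readout state $\xi=|1\rangle$ of Ref. [6]. Along a geodesic arc

$$\psi(s)=\cos s\,\psi_a+\sin s\,w,\qquad w\perp\psi_a,\quad\|w\|=1,\tag{12}$$

parallel transport takes $w$ to $w(s)=-\sin s\,\psi_a+\cos s\,w$. It fixes the states orthogonal to both $\psi_a$ and $w$.

Let $C_1$ be the arc $0\le s\le\pi$ with $\psi_a=|3\rangle$ and $w=\cos\frac\pi8|1\rangle+\sin\frac\pi8|2\rangle$. It closes in $\mathbb{CP}^2$, since an overall sign of $\psi$ can be absorbed in $|0\rangle$. Let $C_2$ be the geodesic triangle $|3\rangle\to|1\rangle\to(|1\rangle+|2\rangle)/\sqrt2\to|3\rangle$. In the basis $|1\rangle,|2\rangle$,

$$U_1=-\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad U_2=\frac1{\sqrt2}\begin{pmatrix}1&-1\\1&1\end{pmatrix}.\tag{13}$$

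Thus $U_1U_2|1\rangle=-|1\rangle$ and $U_2U_1|1\rangle=-|2\rangle$, so $P_d=1$. These loops lie in the family of Ref. [6] and use only real Rabi frequencies. The contractible real loops commute, as observed there. The loop $C_1$, along which $\Omega_3$ changes sign, exchanges the two dark lines.

One can also find the shortest loops. Let $L_j=\oint_{C_j}\|\beta\|$ be the Fubini–Study length of $C_j$. *In a tripod, $P_d=1$ requires*

$$L_1+L_2\ge\Big(1+\frac{\sqrt3}2\Big)\pi,\tag{14}$$

*and equality is attained.*

Up to phases, write $U_j=c_j-is_j\,\mathbf m_j\cdot\boldsymbol\sigma$, where $\mathbf m_j$ is a unit vector, $c_j=\cos(\delta_j/2)$, $s_j=\sin(\delta_j/2)$ and $0\le\delta_j\le\pi$. The two products are $a_0-i(\mathbf a\pm\mathbf b)\cdot\boldsymbol\sigma$, with

$$a_0=c_1c_2-s_1s_2\,\mathbf m_1\!\cdot\mathbf m_2,\qquad\mathbf a=s_1c_2\mathbf m_1+c_1s_2\mathbf m_2,\qquad\mathbf b=s_1s_2\,\mathbf m_1\times\mathbf m_2 .$$

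Since $\mathbf a\perp\mathbf b$, an input with Bloch vector $\mathbf n$ gives

$$P_d=4(\mathbf n\cdot\mathbf a)(\mathbf n\cdot\mathbf b)\le2|\mathbf a||\mathbf b|\le1-a_0^2 .$$

So $P_d=1$ requires $a_0=0$ and $|\mathbf b|^2=1/2$. When $a_0=0$ we have $|\mathbf b|^2=s_1^2s_2^2-c_1^2c_2^2=s_1^2+s_2^2-1$. The numbers $t_j=-\cos\delta_j$ therefore satisfy $t_1+t_2=1$, and both lie in $[0,1]$.

Sönnerborn's isoholonomic inequality [10] states that a loop whose phase factor has eigenvalues $e^{i\theta_k}$, $0\le\theta_k<2\pi$, obeys $L^2\ge\sum_k\theta_k(2\pi-\theta_k)$. The periodic continuation of $\theta(2\pi-\theta)$ is even and subadditive, being an increasing concave function of the distance to $2\pi\mathbb Z$ that vanishes at zero. The eigenphases of $U_j$ differ by $\pm\delta_j$ modulo $2\pi$, so

$$L_j\ge\sqrt{\delta_j(2\pi-\delta_j)}=\sqrt{\pi^2-\arccos^2t_j}.$$

The function $\arccos^2t$ is convex on $[0,1]$, because its derivative $-2\arccos t/\sqrt{1-t^2}$ is increasing. The right-hand side is therefore concave in $t_j$. The sum of the two bounds is smallest at $(t_1,t_2)=(1,0)$ or $(0,1)$, which proves Eq. (14).

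For equality keep $C_1$, which has length $\pi$, and replace $C_2$ by the circle

$$\psi(s)=\frac{3+e^{is}}4|3\rangle+\frac{\sqrt3\,(e^{is}-1)}4|-\rangle,\qquad0\le s\le2\pi,\tag{15}$$

where $|-\rangle=(|1\rangle-i|2\rangle)/\sqrt2$. Its speed is $\sqrt3/4$, so its length is $\sqrt3\pi/2$. The moving dark state

$$D=\tfrac{\sqrt3}4(e^{is}-1)|3\rangle+\tfrac14(1+3e^{is})|-\rangle$$

has $\langle D|\partial_sD\rangle=3i/4$. The loop thus multiplies $|-\rangle$ by $i$ and fixes the orthogonal dark state. Its factor is $e^{i\pi/4}U_2$, and again $P_d=1$.

Last, we examine the adiabatic approximation. For geodesic polygons it can be dispensed with, by a solvable model familiar from adiabatic passage [22]. Traverse the arc (12) through an angle $\Theta$ in a time $\tau$, at constant $\Omega$ and constant rate $\lambda=\Theta/\tau$. For the state $x_1\psi+x_2w(s)+x_0|0\rangle$, Eq. (1) gives

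$$\dot x_1=\lambda x_2+i\Omega x_0,\qquad\dot x_2=-\lambda x_1,\qquad\dot x_0=i\Omega x_1 .$$

Put $\Lambda^2=\Omega^2+\lambda^2$. The solution that starts from $x_2=1$ is

$$x_1=\frac\lambda\Lambda\sin\Lambda t,\qquad x_2=1-\frac{\lambda^2}{\Lambda^2}(1-\cos\Lambda t),\qquad x_0=\frac{i\Omega\lambda}{\Lambda^2}(1-\cos\Lambda t).\tag{16}$$

Choose $\Omega\tau=\sqrt{4\pi^2n^2-\Theta^2}$ with a positive integer $n$. Then $\Lambda\tau=2\pi n$, and the arc ends in exactly the parallel-transported dark state. During the arc the population outside the dark space is at most $4\lambda^2/\Lambda^2=(\Theta/\pi n)^2$.

The loops of Eq. (13) consist of arcs with $\Theta=\pi,\pi/2,\pi/4,\pi/2$. Taking $n=10,5,3,5$ gives $P_d=1$ exactly for the Hamiltonian (1). The total pulse area is below $46\pi$, and the population outside the dark space never exceeds 1%. Spontaneous decay and stray fields are not included in this calculation.

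In summary, we have classified the groups of geometric phase factors generated by contractible loops for all analytic laser controls of a multipod atom. Three or more controls give a unitary, special unitary or orthogonal group, and two controls allow symplectic and superminimal exceptions. The list identifies every scheme with at least two controls in which the order of two loops is undetectable, and in all other such schemes the order can be read with certainty. For the trapped-ion tripod this raises the population difference from 43% to 100%, which can be reached either with the shortest possible loops or exactly in finite time.

---

[1] M. V. Berry, Proc. R. Soc. London A **392**, 45 (1984); F. Wilczek and A. Zee, Phys. Rev. Lett. **52**, 2111 (1984).

[2] A. Zee, Phys. Rev. A **38**, 1 (1988).

[3] N. Goldman, G. Juzeliūnas, P. Öhberg, and I. B. Spielman, Rep. Prog. Phys. **77**, 126401 (2014).

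[4] R. G. Unanyan, B. W. Shore, and K. Bergmann, Phys. Rev. A **59**, 2910 (1999); L.-M. Duan, J. I. Cirac, and P. Zoller, Science **292**, 1695 (2001); J. Ruseckas *et al.*, Phys. Rev. Lett. **95**, 010404 (2005).

[5] G. Juzeliūnas, J. Ruseckas, and J. Dalibard, Phys. Rev. A **81**, 053403 (2010).

[6] X.-D. Zhang, Z. D. Wang, L.-B. Hu, Z.-M. Zhang, and S.-L. Zhu, arXiv:0709.4329.

[7] F. Leroux *et al.*, Nat. Commun. **9**, 3580 (2018); Y. Yang *et al.*, Science **365**, 1021 (2019).

[8] Z.-G. Chen, R.-Y. Zhang, C. T. Chan, and G. Ma, Nat. Phys. **18**, 179 (2022).

[9] K. K. Das, arXiv:1805.08248.

[10] O. Sönnerborn, Phys. Rev. A **109**, 062433 (2024). The problem goes back to R. Montgomery, Commun. Math. Phys. **128**, 565 (1990).

[11] F. Impens and D. Guéry-Odelin, arXiv:2605.28754.

[12] P. Zanardi and M. Rasetti, Phys. Lett. A **264**, 94 (1999); J. Pachos, P. Zanardi, and M. Rasetti, arXiv:quant-ph/9907103.

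[13] D. Lucarelli, arXiv:quant-ph/0202055; J. Pinske, V. Burgtorf, and S. Scheel, arXiv:2301.11999.

[14] E. Calabi, J. Differential Geom. **1**, 111 (1967); A. M. Din and W. J. Zakrzewski, Nucl. Phys. B **174**, 397 (1980); J. Eells and J. C. Wood, Adv. Math. **49**, 217 (1983). The construction (4), its parallel splitting, and the recovery of $f$ from a holomorphic flag come from this theory.

[15] R. Storm, arXiv:1910.09033.

[16] T. Jentsch, arXiv:0904.2611.

[17] M. Berger, Bull. Soc. Math. France **83**, 279 (1955).

[18] S. Kobayashi and K. Nomizu, *Foundations of Differential Geometry*, Vol. I (Interscience, New York, 1963), Chap. II, Secs. 8 and 10.

[19] N. M. Katz, *Exponential Sums and Differential Equations* (Princeton University Press, Princeton, 1990), Chap. 1. Statements related to (A) also appear there.

[20] S. G. Schirmer, I. C. H. Pullen, and A. I. Solomon, J. Phys. A **35**, 2327 (2002).

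[21] J. Bolton, G. R. Jensen, M. Rigoli, and L. M. Woodward, Math. Ann. **279**, 599 (1988).

[22] N. V. Vitanov, A. A. Rangelov, B. W. Shore, and K. Bergmann, Rev. Mod. Phys. **89**, 015006 (2017).
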